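\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\tr}{tr}

\title[A trichotomy for chromatic numbers]{A trichotomy for the chromatic number of structured graphs over finite fields}
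\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chromatic number; Cayley graph; Lang--Weil bound; Pseudofinite field; Shift graph.}
\subjclass[2020]{05C15, 20G40, 03C60}

\begin{document}
\begin{abstract}
We prove that the chromatic number of a graph defined over $\FF_q$ by polynomial equations, or by any first-order formula, is either bounded, or of the order of an iterated logarithm of $q$, or at least a fixed power of $q$. The constants depend only on the formula, and the graph may be arbitrarily sparse. For the Cayley graph of an irreducible subvariety of a linear algebraic group, we determine which case occurs after a finite extension of the base. Every iterated logarithm is realized by a line in some $\SL_n$. We also show that the graph on $\SL_n(\FF_q)$ or $\GL_n(\FF_q)$ defined by $\det(x+y)=0$ has chromatic number of order $q^{n(n-1)/2}$ for odd $q$. These results answer questions of Bardestani and Mallahi-Karai.
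\end{abstract}
\maketitle

\section{Introduction}

The chromatic number $\chi(\G)$ of a graph $\G$ is the smallest number of independent sets that cover its vertices. If independent sets may be used with non-negative weights, so that each vertex receives weight at least one, the smallest total weight is the fractional chromatic number $\chi_f(\G)$. Given a subset $S$ of a group $\Gamma$ with $1\notin S$, we write $\Cay(\Gamma,S)$ for the graph on $\Gamma$ in which $x$ is joined to $xs$ for every $s\in S$.

Graphs defined by algebraic conditions can have small cliques and large chromatic number. A well-studied example is the graph on $\GL_n(\FF_q)$, $q$ odd, in which $x$ and $y$ are adjacent when $\det(x+y)=0$. Akbari, Jamaali and Seyed Fakhari~\cite{AJF} bounded its clique number independently of $q$. Tomon~\cite{Tomon} showed that its chromatic number is at least $(q/4)^{\lfloor n/2\rfloor}$, and Nica~\cite{Nica} improved this to a bound of order $q^{n-1}$.

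Bardestani and Mallahi-Karai~\cite{BMK} found the same behavior in a large family of Cayley graphs. Let $\GG$ be a simple, simply connected Chevalley group, and let $S\not\ni1$ be a geometrically irreducible subvariety of codimension $m$. They proved that
\[
\chi\big(\Cay(\GG(\FF_q),S(\FF_q))\big)\gg q^{(\rk\GG-m)/2}
\]
in large characteristic, and they raised three questions. What happens when $m\ge\rk\GG$? In a general algebraic group, is there any obstruction to growth other than an abelian quotient? What is the true order of the chromatic number for the equation $\det(x+y)=0$ and its variants?

Behind the first two questions lies a more basic one: how can the chromatic number of an algebraically defined graph grow with $q$? We will answer it without any assumption of symmetry, irreducibility or codimension. Let $\varphi(x,y,z)$ be a first-order formula in the language of rings, where $x$ and $y$ are $n$-tuples of variables. A system of polynomial equations is already an interesting case. For a finite field $\FF_q$ and a tuple $b$ of parameters in it, let $\G_\varphi(\FF_q,b)$ be the graph on $\FF_q^n$ that joins distinct $x,y$ whenever $\varphi(x,y,b)$ holds. Write $\log^{(\ell)}$ for the $\ell$-th iterate of $t\mapsto\max\{1,\log_2t\}$. Our main result is the following.

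\begin{theorem}\label{main}
For every $\varphi$ there is a constant $C$ such that each graph $\G=\G_\varphi(\FF_q,b)$ satisfies one of the following.
\begin{itemize}
\item Level $0$: $\quad\chi(\G)\ge C^{-1}q^{1/(4n)}$ and $\chi_f(\G)\ge C^{-1}q^{1/(8n)}$.
\item Level $\ell$, where $1\le\ell\le n-1$: $\quad C^{-1}\log^{(\ell)}q\le\chi(\G)\le C\log^{(\ell)}q$ and $\chi_f(\G)\le C$.
\item Level $\infty$: $\quad\chi(\G)\le C$.
\end{itemize}
Moreover, there are formulas $\theta_\ell(z)$ such that, for all sufficiently large $q$, the graph has level $\ell$ if and only if $\theta_\ell(b)$ holds in $\FF_q$.
\end{theorem}

Thus growth rates such as $\log^*q$, $\sqrt{\log q}$, $(\log q)^2$ and $\exp\sqrt{\log q}$ never occur. Once the chromatic number exceeds $C\log_2q$, it is automatically of polynomial size. All the listed levels do occur. Level $\ell$ is attained by the {\bf shift graph} on $\FF_q^{\ell+1}$, which joins $(u_0,\dots,u_\ell)$ to $(u_1,\dots,u_{\ell+1})$ whenever these tuples are distinct; see~\cite{EH,HE}.

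Shift graphs have appeared before as the source of large chromatic number in tame settings. Halevi, Kaplan and Shelah~\cite{HKS} find them in stable graphs of sufficiently large uncountable chromatic number. Adenwalla, Braunfeld, Hons, Sylvester and Zamaraev~\cite{ABHSZ} prove a decomposition theorem, in terms of shift graphs, for graphs defined using only equalities between coordinates. These results do not address growth over finite fields.

Let us outline the proof. To a suitable edge over a pseudofinite field we attach a field embedding $\sigma\colon A\to\sigma A$, which carries one endpoint to the other. The level is read off from the chain $A\supseteq A\cap\sigma A\supseteq\cdots$. The main tool is Theorem~\ref{mixing}: after passing to a finite cover, the endpoints of a random edge behave almost independently once their common algebraic functions are fixed. For dense graphs this is essentially Tao's algebraic regularity lemma~\cite{Tao}; see also~\cite{PS,PSt}. That lemma measures its error against the number of all pairs of vertices, so it gives no information in positive codimension. Our version allows us to move a coloring down the chain, at the cost of one exponential per step. When the chain is long, a compactness argument produces the matching coloring.

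For Cayley graphs the level can be computed from the group. Let $R$ be a finitely generated integral domain, such as $\ZZ$ or a finite field, and let $k$ be an algebraic closure of its fraction field. Let $\GG\subseteq\GL_N$ be a closed subgroup scheme over $R$. Let $S\subseteq\GG$ be a locally closed subscheme such that $S(k)$ is irreducible and does not contain $1$. Identifying $S$ with $S(k)$, put
\[
H_j=\langle S^jS^{-j}\rangle\subseteq\GG(k),\qquad j\ge0 .
\]

\begin{theorem}\label{cayley}
There is a finitely generated ring $R'$ with $R\subseteq R'\subseteq k$ such that the following holds uniformly over all homomorphisms $R'\to\FF_q$. Put $\chi=\chi(\Cay(\GG(\FF_q),S(\FF_q)))$.
\begin{enumerate}
\item[(i)] If $S\subseteq H_1$, then $\chi\gg q^{1/(4\dim H_1)}$.
\item[(ii)] If $S\subseteq H_{\ell+1}$ and $S\not\subseteq H_\ell$ for some $\ell\ge1$, then $\chi\asymp\log^{(\ell)}q$.
\item[(iii)] If $S$ lies in no $H_j$, then $\chi\le3$.
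\end{enumerate}
\end{theorem}

It follows that over $\ov\FF_p$ the only obstruction to infinite chromatic number is a cyclic quotient.

\begin{corollary}\label{closure}
Let $S\subseteq\GL_N(\ov\FF_p)$ be irreducible and locally closed, with $1\notin S$. Then $\chi(\Cay(\langle S\rangle,S))$ is finite if and only if some homomorphism from $\langle S\rangle$ to a cyclic group maps all of $S$ to a single non-trivial element. In that case it is at most $3$.
\end{corollary}

There are, however, further obstructions to \emph{polynomial} growth, even in simple groups.

\begin{example}[Lines in $\SL_n$]
Let $n\ge2$, let $U_{ij}\subseteq\SL_n$ be the root subgroups, and let $w\in\SL_n(\ZZ)$ satisfy $we_i=\pm e_{i+1}$, with indices modulo $n$. Take $S=U_{12}w$. For $j<n$ the group $H_j=\langle U_{12},\dots,U_{j,j+1}\rangle$ is upper triangular, so it does not contain $w$. The group $H_n$ also contains $U_{n1}$ and equals $\SL_n$. Hence $\chi\asymp\log^{(n-1)}q$ for the fields in Theorem~\ref{cayley}. These include $\FF_p$ for a set of primes of positive density.
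\end{example}

\begin{remark}
The extension $R'$ is needed in general. The curve $S=\{(-t^2,t+1):t\ne0,-1\}$ in $\mathbb G_m^2$ falls under (i). Yet for $q\equiv3\pmod 4$, the quadratic character of the first coordinate is a proper $2$-coloring.
\end{remark}

In the setting of~\cite{BMK}, a short separate argument shows that neither an extension nor a condition on the rank is needed when $H_1=\GG$.

\begin{proposition}\label{simple}
Let $\GG$ be a simple, simply connected Chevalley group over $R=\ZZ$, and let $S$ be as above, of codimension $m$. If $S$ lies in no coset of a proper closed subgroup of $\GG(k)$, then $\chi(\Cay(\GG(\FF_q),S(\FF_q)))\gg q^{1/(2m+2)}$ for all $\FF_q$ of sufficiently large characteristic.
\end{proposition}

We finally turn to the third question. For $2\le r\le n$, let $\G_n^r(\FF_q)$ be the graph on $\SL_n(\FF_q)$ in which $x,y$ are adjacent when $\rk(x+y)<r$. Let $\ov\G{}_n^r(\FF_q)$ be the graph on $\GL_n(\FF_q)$ with the same rule. For $r=n$ these are the {\bf non-singular} and {\bf extended non-singular} graphs of~\cite{BMK}, where the order $q^{n-1}$ was suggested for the former. The other values of $r$ were proposed there as a test case.

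\begin{theorem}\label{nonsing}
For all odd $q$ and all $2\le r\le n$,
\[
\frac1{24n}\,q^{r(r-1)/2}\le\chi(\G_n^r(\FF_q))\le\chi(\ov\G{}_n^r(\FF_q))\le4^nq^{r(r-1)/2}.
\]
\end{theorem}

In particular, the order is larger than $q^{n-1}$ when $r=n\ge3$. In contrast with this theorem, we do not claim that the powers of $q$ in our general results are optimal.

Section~\ref{sec-mixing} contains the mixing theorem. The lower and upper bounds in Theorem~\ref{main} are proved in Sections~\ref{sec-lower} and~\ref{sec-upper}. Section~\ref{sec-cayley} treats Cayley graphs, and Section~\ref{sec-nonsing}, which can be read independently, proves Theorem~\ref{nonsing}.

\section{Function fields and mixing}\label{sec-mixing}

Let $F$ be a non-principal ultraproduct of finite fields $\FF_{q_i}$ with $q_i\to\infty$, and let $k$ be a perfect subfield of $F$. A variety or morphism over $k$ is given by finitely many elements of $F$. It therefore determines a sequence of such objects over the $\FF_{q_i}$, of bounded degree. We suppress the index, so that an assertion about $\FF_q$ is meant for almost all $i$ in the sense of the ultrafilter. Implied constants may depend on the algebraic data. They do not depend on $i$, or on the subsets and functions that we consider on $\FF_q$-points, which are arbitrary.

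Dimension and geometric irreducibility, of a variety or of the fibers of a morphism, are constructible conditions on the coefficients. Hence they pass to $\FF_q$. Every variety $V$ has $O(q^{\dim V})$ points over $\FF_q$. By the Lang--Weil bound~\cite{LW}, a geometrically irreducible one has $(1+O(q^{-1/2}))q^{\dim V}$ points.

By a {\bf function field} we mean the perfect hull $K$ of $k(V_K)$, where $V_K$ is a geometrically irreducible variety over $k$, called a model of $K$. Let $\PP_K$ be the uniform measure on $V_K(\FF_q)$. A $k$-embedding $K\to L$ of function fields induces a map $V_L(\FF_q)\to V_K(\FF_q)$ outside a proper closed subset. It is a dominant rational map, followed in positive characteristic by the inverse of a power of Frobenius, which is a bijection on $\FF_q$-points. We extend it arbitrarily to the remaining points. The map is written $\omega\mapsto\omega_K$ for an inclusion, and $\omega\mapsto\omega_K^\sigma$ for an embedding $\sigma$. These maps respect composition outside sets of measure $O(1/q)$, and changing a model has the same cost.

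Outside a proper closed subset, the fibers have dimension $\dim V_L-\dim V_K$. So for every $Y\subseteq V_K(\FF_q)$,
\begin{equation}\label{LW1}
\PP_L(\omega_K\in Y)\ll\PP_K(Y)+q^{-1}.
\end{equation}
If $K$ is algebraically closed in $L$, then the fibers over a dense open set are geometrically irreducible. They have $(1+O(q^{-1/2}))q^{\dim V_L-\dim V_K}$ points, and hence
\begin{equation}\label{LW2}
\PP_L(\omega_K\in Y)=\PP_K(Y)+O(q^{-1/2}).
\end{equation}

Fix a regular extension $\Omega$ of $k$ such that $\Omega\ov k$ is algebraically closed. We will use $\Omega=F$ in Section~\ref{sec-upper}, and algebraically closed $k$ and $\Omega$ in Section~\ref{sec-cayley}. The field $\Omega$ is perfect, and each finite subset of it lies in a function field $K\subseteq\Omega$. By Galois descent, a subfield $R\supseteq\ov k$ of $\ov\Omega$ that is stable under $\Gal(\ov\Omega/\Omega)=\Gal(\ov k/k)$ satisfies
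\begin{equation}\label{descent}
R=(R\cap\Omega)\ov k .
\end{equation}

Call an intermediate field $k\subseteq A\subseteq\Omega$ of finite transcendence degree {\bf closed} if it is algebraically closed in $\Omega$. By~\eqref{descent} and linear disjointness, this holds if and only if $A\ov k=A\otimes_k\ov k$ is algebraically closed. In particular, the image of a closed field under a $k$-embedding into $\Omega$ is closed. For closed $A$ and $B$, \eqref{descent} also gives $\ov A\cap\ov B=\ov{A\cap B}$.

\begin{theorem}\label{mixing}
Let $A,B\subseteq\Omega$ be closed, with $\td(A/k)\le d$, where $d\ge1$. Every function field $M\subseteq\Omega$ lies in a function field $L\subseteq\Omega$ with the following property. Put
\[
K_1=L\cap A,\qquad K_2=L\cap B,\qquad K_0=L\cap A\cap B,
\]
and choose models for which the inclusions are given by commuting morphisms. Let $E_j$ denote conditional expectation on $V_L(\FF_q)$ given $\omega_{K_j}$. If $f$ is a function of $\omega_{K_1}$ and $g$ is a function of $\omega_{K_2}$, both with values in the unit ball of a Euclidean space, then
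\[
\big|\EE\langle f,g\rangle-\EE\langle E_0f,E_0g\rangle\big|\ll q^{-1/(4d)} .
\]
The implied constant does not depend on the Euclidean space.
\end{theorem}

One should view $V_L(\FF_q)$ as the edge set of a bipartite graph between $V_{K_1}(\FF_q)$ and $V_{K_2}(\FF_q)$. This graph splits into pieces indexed by $V_{K_0}(\FF_q)$, and the theorem says that the pieces are quasirandom on average. We will prove it by studying walks of length $2d$.

Let $L$ be a function field, and let $K_1,K_2\supseteq k$ be algebraically closed in $L$. Put $K_0=K_1\cap K_2$. Assume that $\ov K_1\cap\ov K_2=\ov K_0$ and that $\tau:=\td(K_1/K_0)\le d$. Form the ring
\begin{equation}\label{tensor}
\ov L\otimes_{\ov K_2}\ov L\otimes_{\ov K_1}\ov L\otimes_{\ov K_2}\cdots\otimes_{\ov K_2}\ov L\qquad(2d\text{ factors}).
\end{equation}
It is a domain, since each product is taken over an algebraically closed field. We work in an algebraic closure of its fraction field. Let $\iota_j$ be the embedding of the $j$-th factor. All the $\iota_j$ agree on $\ov K_0$, which we identify with its image. Put $L_j=\iota_j(L)$ and $\Lambda=L_1\cdots L_{2d}$. The vertices of the walk correspond to the fields
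\[
X_0=\iota_1(K_1),\qquad X_j=\iota_j(K_2)\ \ (j\text{ odd}),\qquad X_j=\iota_j(K_1)\ \ (j\ge2\text{ even}).
\]
Thus $L_j$ contains $X_{j-1}$ and $X_j$. The fields $L_1\cdots L_j$ and $L_{j+1}\cdots L_{2d}$ are algebraically independent over $X_j$.

The proof of the next lemma starts from two known ideas: the growth of dimension along chains of subvarieties~\cite[IV.4]{Kollar}, and the specialization argument behind the independence theorem in~\cite[\S1.9]{CH}.

\begin{lemma}\label{walk}
Put $R=L\ov K_1\cap L\ov K_2$.
\begin{enumerate}
\item[(a)] The field $\Lambda$ is a function field, and $X_0$, $X_{2d}$ are algebraically independent over $K_0$. Every element of $\Lambda$ that is algebraic over $X_0X_{2d}$ lies in $\ov X_0\ov X_{2d}$.
\item[(b)] The extension $R/L\ov K_0$ is finite.
\item[(c)] If $R=L\ov K_0$, then $X_0X_{2d}$ is algebraically closed in $\Lambda$.
\end{enumerate}
\end{lemma}

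\begin{proof}
(a) The group $\Gal(\ov L/L)$ acts diagonally on~\eqref{tensor}, fixes $\Lambda$, and maps onto $\Gal(\ov k/k)$. So $k$ is algebraically closed in $\Lambda$, and $\Lambda$ is a function field.

Let $a$ be a transcendence basis of $X_0/k$, and put $\tau_j=\td(X_j(a)/X_j)\le\tau$. By independence, the locus $T$ of $a$ over $\ov L_{j+1}$ has dimension $\tau_j$. Since $X_{j+1}\subseteq L_{j+1}$, we have $\tau_{j+1}\ge\tau_j$. Suppose that equality holds. The loci of $a$ over $\ov X_j$ and over $\ov X_{j+1}$ are geometrically irreducible, contain $T$, and have the same dimension as $T$. Hence both equal $T$. The smallest field of definition of $T$ then lies in $\ov X_j\cap\ov X_{j+1}=\ov K_0$, so $\tau_j=\tau$. The sequence $\tau_j$ therefore increases strictly until it reaches $\tau$, and $\tau_d=\tau$. That is, $X_0$ is independent of $X_d$ over $K_0$. By symmetry, so is $X_{2d}$.

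Put $\Lambda'=L_1\cdots L_d$ and $\Lambda''=L_{d+1}\cdots L_{2d}$. Let $t$ be the concatenation of transcendence bases of $X_d/K_0$, of $\Lambda'/X_0X_d$ and of $\Lambda''/X_dX_{2d}$. Then $\td(\Lambda/K_0)=|t|+2\tau$, while $\Lambda$ is algebraic over $X_0X_{2d}(t)$. It follows that $X_0$ and $X_{2d}$ are independent over $K_0$, and that $t$ is algebraically independent over $\Psi=\ov{X_0X_{2d}}$.

Now let $e\in\Lambda\cap\Psi$. The fields $\Lambda'$ and $\Lambda''$ are algebraic over $X_0(t)$ and $X_{2d}(t)$ respectively. After clearing denominators, we can therefore write
\[
e=\frac{\sum\alpha_i\beta_i}{\sum\alpha_i'\beta_i'},
\]
with $\alpha_i,\alpha_i'$ integral over $\ov X_0[t]$ and $\beta_i,\beta_i'$ integral over $\ov X_{2d}[t]$. Let $\mathcal O$ be the $\Psi$-algebra generated by $t$, these elements, and the inverse of the denominator. The map from $\operatorname{Spec}\mathcal O$ to affine space given by $t$ is dominant. Its image thus contains a point with coordinates in the infinite field $\ov K_0$. We obtain a $\Psi$-algebra homomorphism $\mathcal O\to\Psi$ that sends $t$ into $\ov K_0$. It fixes $e$, sends $\alpha_i,\alpha_i'$ into $\ov X_0$, and sends $\beta_i,\beta_i'$ into $\ov X_{2d}$. Hence $e\in\ov X_0\ov X_{2d}$.

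(b) For $i=1,2$, restriction identifies $\Gal(L\ov K_i/L)$ with $\Gal(\ov K_i/K_i)$. So $R=LR_i$, where $R_i=R\cap\ov K_i$. Consecutive embeddings $\iota_j$ agree on $R_1$ or on $R_2$, so the field $\Lambda\iota_j(R)$ does not depend on $j$. In particular,
\[
\iota_{2d}(R_1)\subseteq\Lambda\iota_1(R_1)\subseteq\Lambda\ov X_0 .
\]
The last field is the perfect hull of a finitely generated extension of the perfect field $\ov X_0X_{2d}$. Hence the algebraic extension $\ov X_0\iota_{2d}(R_1)/\ov X_0X_{2d}$ is finite. By (a), $\ov X_0$ and $\ov X_{2d}$ are linearly disjoint over $\ov K_0$, so its degree is $[R_1:K_1\ov K_0]$. As $R=LR_1$, this proves (b).

(c) Put $N_i=\Gal(\ov L/L\ov K_i)$. These are closed normal subgroups of $\Gal(\ov L/L)$, and the hypothesis says that $N_0=N_2N_1$. Let $\gamma$ be an automorphism of $\ov X_0\ov X_{2d}$ over $X_0X_{2d}$. It is given by two elements of $\Gal(\ov K_1/K_1)$ that agree on $\ov K_0$. Lift them to $g,g'\in\Gal(\ov L/L)$, and write $g'=gn_2n_1$ with $n_i\in N_i$. Since $g$ and $gn_2$ agree on $\ov K_2$, the map
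\[
g\otimes gn_2\otimes\cdots\otimes gn_2
\]
is an automorphism of~\eqref{tensor}. It fixes $\Lambda$, and it induces $\gamma$ because $gn_2$ and $g'$ agree on $\ov K_1$. So every $\gamma$ fixes $\Lambda\cap\ov X_0\ov X_{2d}$, and this intersection equals $X_0X_{2d}$. Now apply (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixing}]
Enlarge $M$ so that it contains transcendence bases of $A$, $B$ and $D=A\cap B$. Lemma~\ref{walk} then applies to any function field between $M$ and $\Omega$, together with its intersections with $A$ and $B$. By part (b), the field $R=M\ov A\cap M\ov B$ is finite over $M\ov D$. By~\eqref{descent}, there is a finite extension $L$ of $M$ inside $R\cap\Omega$ with $L\ov D=R$. We have $L\ov A=M\ov A$ and $L\ov B=M\ov B$, so $L$ satisfies the hypothesis of part (c). From now on, $\Lambda$ and $X_j$ refer to this $L$.

Choose $\omega_1\in V_L(\FF_q)$ uniformly. Given $\omega_j$, choose $\omega_{j+1}$ uniformly in its fiber over $V_{K_2}$ if $j$ is odd, and over $V_{K_1}$ if $j$ is even. Let $z$ be the generic point of $V_L$. The locus $W$ of $(\iota_1z,\dots,\iota_{2d}z)$ over $k$ is a model of $\Lambda$. Its dimension is $\dim V_L$ plus the sum of the generic fiber dimensions at the $2d-1$ steps. By the fiber count preceding~\eqref{LW2}, the walk takes each $\FF_q$-point of a dense open subset of $W$ with probability $(1+O(q^{-1/2}))q^{-\dim W}$. Since $W$ is geometrically irreducible, the law of the walk is within $O(q^{-1/2})$ of $\PP_\Lambda$ in total variation.

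By Lemma~\ref{walk}(c) and~\eqref{LW2}, the law of $((\omega_1)_{K_1},(\omega_{2d})_{K_1})$ is within $O(q^{-1/2})$ of the uniform measure on the model $W'\subseteq V_{K_1}\times_{V_{K_0}}V_{K_1}$ of $X_0X_{2d}$. By Lemma~\ref{walk}(a), we have $\dim W'=2\dim V_{K_1}-\dim V_{K_0}$. The same count shows that this uniform measure is within $O(q^{-1/2})$ of the law of two copies of $\omega_{K_1}$ that are conditionally independent given $\omega_{K_0}$.

Put $h=f-E_0f$ and $T=E_1E_2E_1$. Then $|h|\le2$, $E_1h=h$ and $E_0h=0$. The comparison of laws gives
\[
\EE\langle h,T^dh\rangle=\EE\langle h(\omega_1),h(\omega_{2d})\rangle=\EE|E_0h|^2+O(q^{-1/2})=O(q^{-1/2}).
\]
The operator $T$ is positive semidefinite. H\"older's inequality for the spectral measure of $h$ yields
\[
\EE|E_2h|^2=\EE\langle h,Th\rangle\ll q^{-1/(2d)}.
\]
Finally, $\EE\langle f,g\rangle-\EE\langle E_0f,E_0g\rangle=\EE\langle E_2h,g\rangle$, and the Cauchy--Schwarz inequality completes the proof.
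\end{proof}

\section{Approximate colorings}\label{sec-lower}

Let $A\subseteq\Omega$ be closed with $\td(A/k)\le d$, and let $\sigma\colon A\to\Omega$ be a $k$-embedding. Put $\delta=1/(4d)$, and define closed fields
\begin{equation}\label{chain}
D_0=A,\qquad D_{j+1}=D_j\cap\sigma D_j .
\end{equation}
A proper $r$-coloring of a line digraph gives a proper $2^r$-coloring of the original digraph~\cite{HE}. Versions of this argument are familiar in distributed computing~\cite{Linial,Naor}. The next lemma uses Theorem~\ref{mixing} to make a similar passage from $A$ to $D_1$, with a small error.

\begin{lemma}\label{step}
Let $K\subseteq A$ and $M\subseteq\Omega$ be function fields with $K\cup\sigma K\subseteq M$. There are function fields $K'\subseteq D_1$ and $M'\subseteq\Omega$, with $K'\cup\sigma K'\cup\sigma K\subseteq M'$, such that the following holds. Let $I_1,\dots,I_r\subseteq V_K(\FF_q)$ be disjoint, and put
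\[
\Delta=\sum_i\PP_M(\omega_K\in I_i,\ \omega_K^\sigma\in I_i).
\]
Then there are sets $T_1,\dots,T_r\subseteq V_{K'}(\FF_q)$ such that, uniformly in $r$,
\begin{equation}\label{step-bound}
\sum_i\PP_{M'}\big(\omega_K^\sigma\in I_i,\text{ and either }\omega^\sigma_{K'}\notin T_i\text{ or }\omega_{K'}\in T_i\big)\ll\sqrt{r(\Delta+q^{-\delta})}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{mixing} to $A$, $B=\sigma A$ and $M$. Note that $K\subseteq K_1$ and $\sigma K\subseteq K_2$. Put $K'=K_0$ and $M'=K_2\cdot\sigma K_1$.

On $V_L(\FF_q)$, let $f$ and $g$ be the vectors of indicator functions of the events $\omega_K\in I_i$ and $\omega_K^\sigma\in I_i$ respectively. After a change on a set of measure $O(1/q)$, they are functions of $\omega_{K_1}$ and $\omega_{K_2}$. Write $E_0f=(p_i)$ and $E_0g=(p_i')$. Theorem~\ref{mixing} and~\eqref{LW1} give
\[
\sum_i\EE\,p_ip_i'\ll\Delta+q^{-\delta}.
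\]
Let $T_i$ be the set of values of $\omega_{K_0}$ at which $p_i>p_i'$, and let $\eta$ be the right side of~\eqref{step-bound}. Then
\[
\sum_i\PP_L(f_i=1,\ \omega_{K_0}\notin T_i)+\sum_i\PP_L(g_i=1,\ \omega_{K_0}\in T_i)=\sum_i\EE\min(p_i,p_i')\le\sum_i\EE\sqrt{p_ip_i'}\ll\eta .
\]
The two sums on the left are the probabilities of events of the form $\omega_{K_1}\in Y_1$ and $\omega_{K_2}\in Y_2$. By~\eqref{LW2}, both $\PP_{K_1}(Y_1)$ and $\PP_{K_2}(Y_2)$ are $O(\eta)$. Up to an error $O(1/q)$, the left side of~\eqref{step-bound} is at most
\[
\PP_{M'}(\omega^\sigma_{K_1}\in Y_1)+\PP_{M'}(\omega_{K_2}\in Y_2).
\]
This is $O(\eta)$ by~\eqref{LW1}.
\end{proof}

\begin{proposition}\label{lower}
Let $\G$ be a graph without loops whose vertices lie in $\FF_q^n$. Let $Z$ be a constructible set over $k$ such that $x$ and $y$ are adjacent whenever $(x,y,t)\in Z(\FF_q)$. Suppose that $(a,\sigma a,t)\in Z(\Omega)$ for some $a\in A^n$ and some tuple $t$, and that $\sigma$ is the identity on $D_{\ell+1}$. If $\ell=0$, then $\chi(\G)\gg q^\delta$ and $\chi_f(\G)\gg q^{\delta/2}$. If $\ell\ge1$, then $\chi(\G)\gg\log^{(\ell)}q$.
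\end{proposition}

\begin{proof}
Let $K$ and $M$ be the perfect hulls of $k(a)$ and $k(a,\sigma a,t)$, and take the loci of these tuples as models. A dense open subset of $V_M$ lies in $Z$. So a proper coloring of $\G$ with $r_0=\chi(\G)$ colors gives a partition of $V_K(\FF_q)$ whose defect $\Delta$, defined as in Lemma~\ref{step}, is $\Delta_0=O(1/q)$.

Apply the lemma, and color $w\in V_{K'}(\FF_q)$ by the set $\{i:w\in T_i\}$. Outside the event in~\eqref{step-bound}, the old color of $\omega_K^\sigma$ belongs to the new color of $\omega^\sigma_{K'}$ but not to that of $\omega_{K'}$. Hence~\eqref{step-bound} bounds the defect of the new coloring with respect to $(K',M')$. We can now repeat the argument with $D_1$ in place of $A$, and so on. At stage $j$ we have a function field inside $D_j$ and a coloring with $r_j$ colors and defect $\Delta_j$, where
\[
r_{j+1}=2^{r_j},\qquad\Delta_{j+1}\ll\sqrt{r_j(\Delta_j+q^{-\delta})}.
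\]
Since $\sigma$ is the identity on $D_{\ell+1}$, we have $\Delta_{\ell+1}=1$.

Put $\varepsilon_j=(\Delta_j+q^{-\delta})/r_\ell$. Then $\varepsilon_0\ll q^{-\delta}/r_\ell$, and $\varepsilon_{j+1}\ll\varepsilon_j^{1/2}$ for $j\le\ell$. As $\varepsilon_{\ell+1}\ge1/r_\ell$, we obtain
\[
r_\ell^{\,2^{\ell+1}-1}\gg q^\delta .
\]
This gives the bounds for $\chi(\G)=r_0$.

Finally, let $\ell=0$ and let $I$ be an independent set. Apply Lemma~\ref{step} with $r=1$ and $I_1=I\cap V_K(\FF_q)$. Now $\omega^\sigma_{K'}=\omega_{K'}$, so~\eqref{step-bound} reads $\PP_{M'}(\omega^\sigma_K\in I)\ll q^{-\delta/2}$. Thus one probability measure on the vertices gives mass $O(q^{-\delta/2})$ to every independent set. Hence $\chi_f(\G)\gg q^{\delta/2}$.
\end{proof}

\section{Shift graphs and upper bounds}\label{sec-upper}

A {\bf shift pattern} of length $\ell\ge1$ on a set $V$ is a list of maps $u_0,\dots,u_\ell$ from $V$ to a finite alphabet. An ordered pair $(x,y)$ follows the pattern if
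\[
u_j(y)=u_{j+1}(x)\quad(0\le j<\ell),\qquad u_0(x)\ne u_0(y).
\]
The next lemma uses the color reductions of Cole and Vishkin~\cite{CV} and Linial~\cite{Linial}. For the fractional bound, compare~\cite{ABHSZ}.

\begin{lemma}\label{shift}
Suppose that each edge of a graph $\G$, in some orientation, follows one of $m$ shift patterns of length $\ell$ over an alphabet of size $N$. Then $\chi(\G)\ll_{m,\ell}\log^{(\ell)}N$ and $\chi_f(\G)\le4^m$.
\end{lemma}

\begin{proof}
Write the letters in binary. For $\alpha\ne\beta$ put $\kappa(\alpha,\beta)=(i,\alpha_i)$, where $i$ is the first position at which they differ, and put $\kappa(\alpha,\alpha)=*$. If $\alpha\ne\beta$, then $\kappa(\alpha,\beta)\ne\kappa(\beta,\gamma)$ for all $\gamma$. So for $\ell\ge2$, a pair that follows $(u_j)$ also follows the pattern $u_j'=\kappa(u_j,u_{j+1})$. The latter has length $\ell-1$ and uses $O(\log^{(1)}N)$ letters. It therefore suffices to treat $\ell=1$.

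For each pattern, choose independently a uniformly random subset $Y$ of the alphabet. Let $I$ be the set of vertices $x$ such that, for each pattern, $u_0(x)\in Y$ and either $u_1(x)\notin Y$ or $u_1(x)=u_0(x)$. If $x\in I$ and $(x,y)$ follows a pattern, then $u_0(y)=u_1(x)\notin Y$, so $y\notin I$. Thus $I$ is independent. It contains each vertex with probability at least $4^{-m}$, which gives $\chi_f(\G)\le4^m$. Membership of $x$ in $I$ depends only on the $2m$ letters attached to $x$. By a union bound, some $\lceil4^m(2m\ln N+1)\rceil$ samples of $I$ cover all the vertices.
\end{proof}

Now fix $\varphi$ and a sequence $(\FF_{q_i},b_i)$ with $q_i\to\infty$. Let $(F,b)$ be its ultraproduct, and let $k$ be a countable elementary subfield of $F$ containing $b$. Call $(x,y)$ an {\bf arc} if $x\ne y$ and $\varphi(x,y,b)$ holds. We use three standard facts.
\begin{itemize}
\item The field $F$ is perfect and has exactly one extension of each degree. Hence $F/k$ is regular and $\ov F=F\ov k$, so we can take $\Omega=F$.
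\item Every $k$-definable subset of a power of $F$ is a coordinate projection of $Z(F)$, for some algebraic set $Z$ over $k$~\cite[\S2]{CDM}. We apply this to the set of arcs. By \L o\'s's theorem, the same $Z$ describes the arcs over $\FF_q$.
\item The field $F$ is $\aleph_1$-saturated. That is, a countable family of first-order conditions in countably many variables has a solution whenever each finite subfamily has one.
\end{itemize}

A {\bf stationary arc} is a pair $(a,\sigma)$ of the following kind: $a\in F^n$, the map $\sigma$ is a $k$-embedding of $A=F\cap\ov{k(a)}$ into $F$, and $(a,\sigma a)$ is an arc. Its {\bf level} is the least $\ell\ge0$ such that $\sigma$ is the identity on the field $D_{\ell+1}$ of~\eqref{chain}. If there is no such $\ell$, the level is $\infty$.

Each strict inclusion in~\eqref{chain} lowers the transcendence degree, and the chain is constant after its first equality. Hence $D_j=D_n$ for $j\ge n$, and every finite level is at most $n-1$. Also $D_n\subseteq\sigma D_n$, and comparison of transcendence degrees gives $D_n=\sigma D_n$. Define the level of $(F,b)$ as the least level of a stationary arc, or as $\infty$ if there is none.

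\begin{proposition}\label{upper}
Suppose that $(F,b)$ has level $\ell\ge1$. There are a formula $\theta(z)$, satisfied by $b$, and a constant $C$ with the following property. If $\theta(b')$ holds in any finite field $\FF_q$, then $\G=\G_\varphi(\FF_q,b')$ satisfies $\chi(\G)\le C\log^{(\ell)}q$ and $\chi_f(\G)\le C$ when $\ell<\infty$, and $\chi(\G)\le C$ when $\ell=\infty$.
\end{proposition}

\begin{proof}
We first define a countable family of conditions on two sequences $u=(u_i)$ and $v=(v_i)$, which we call rules. If $\ell<\infty$, a rule is given by indices $i_0,\dots,i_\ell$, and it says that
\[
v_{i_j}=u_{i_{j+1}}\quad(0\le j<\ell),\qquad u_{i_0}\ne v_{i_0}.
\]
If $\ell=\infty$, a rule is given by a finite index set $J$ and polynomials $P_i$ over $k$, for $i\in J$. It says that $u_J\ne v_J$, and that each $P_i(u_J,T)$ is a non-zero polynomial in $T$ having $v_i$ as a root.

Fix $a\in F^n$. Enumerate the countable field $F\cap\ov{k(a)}$ as a sequence that begins with the coordinates of $a$. Let $\Sigma$ be the set of all polynomial equations and inequations over $k$ satisfied by this sequence. We claim that if $u$ and $v$ are solutions of $\Sigma$ in $F$ whose first $n$ coordinates form an arc, then $(u,v)$ obeys a rule.

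Indeed, $u$ enumerates an embedded copy of a closed field. This copy is closed, so it equals $A=F\cap\ov{k(u_1,\dots,u_n)}$. The map $\sigma\colon u_i\mapsto v_i$ therefore gives a stationary arc, whose level is at least $\ell$. If $\ell<\infty$, there is an $e\in D_\ell$ with $\sigma e\ne e$. By~\eqref{chain}, we can write $e=\sigma^\ell e_0$ with $e_0,\sigma e_0,\dots,\sigma^\ell e_0\in A$, and necessarily $\sigma e_0\ne e_0$. Choosing indices with $u_{i_j}=\sigma^je_0$ gives a rule. If $\ell=\infty$, then $\sigma$ is a non-trivial automorphism of $D_n$. Choose $J$ so that $u_J$ lies in $D_n$ and contains both a transcendence basis and an element moved by $\sigma$. Then $v_J\ne u_J$, and $v_J$ is algebraic over $k(u_J)$. This proves the claim.

By saturation, the claim remains true with a finite subset $\Sigma_a\subseteq\Sigma$ and a finite list of rules. These involve finitely many variables. Let $U_a\ni a$ be the projection of the solution set of $\Sigma_a$ to the first $n$ coordinates. The sets $U_a$ are $k$-definable and cover $F^n$. By saturation again, finitely many of them do.

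This finite covering, together with the finite versions of the claim, is a first-order statement about $b$ and finitely many elements of $k$. Quantifying existentially over those elements gives $\theta(z)$.

Suppose that $\theta(b')$ holds in $\FF_q$. Using disjoint palettes, it suffices to color each $U_a$ separately. Lift each vertex of $U_a$ arbitrarily to a solution of $\Sigma_a$. The lifts of any arc inside $U_a$ then obey one of the finitely many rules. If $\ell<\infty$, the rules are shift patterns over the alphabet $\FF_q$, and Lemma~\ref{shift} applies. If $\ell=\infty$, each rule defines a digraph on $\FF_q^J$ with no loops and with out-degrees at most a constant $c$. Such a digraph is $2c$-degenerate, hence $(2c+1)$-colorable. The product of these colorings is a proper coloring of $U_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that no constant works. Choose $(\FF_{q_i},b_i)$ violating all the alternatives with $C=i$. Its chromatic number exceeds $i$, so $q_i\to\infty$. Let $\ell$ be the level of the ultraproduct. If $\ell<\infty$, apply Proposition~\ref{lower} with $d=n$ to a stationary arc of level $\ell$. If $\ell\ge1$, apply Proposition~\ref{upper}. Together they show that the alternative of level $\ell$ holds for almost all $i$, with a constant independent of $i$. This is a contradiction.

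For $q$ at least some $q_0$ the alternatives are mutually exclusive, so each graph has a well-defined level. Fix $\ell\in\{1,\dots,n-1,\infty\}$. List as $\vartheta_1,\vartheta_2,\dots$ all formulas in $z$ whose truth in a finite field implies that $q\ge q_0$ and that the level is at least $\ell$. We claim that, for some $i$, every pair $(\FF_q,b)$ with $q\ge\max(i,q_0)$ and level at least $\ell$ satisfies $\vartheta_1\vee\dots\vee\vartheta_i$.

If not, choose a counterexample for each $i$. By Proposition~\ref{lower}, their ultraproduct has level at least $\ell$. The formula of Proposition~\ref{upper}, together with a suitable lower bound on the size of the field, is then one of the $\vartheta_j$. It holds for almost all $i$, which is a contradiction. So having level at least $\ell$ is a first-order condition for large $q$. Boolean combinations of these conditions give the formulas $\theta_\ell$.
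\end{proof}

\section{Cayley graphs of algebraic groups}\label{sec-cayley}

We use the notation of Theorem~\ref{cayley}, and fix $s_0\in S(k)$. Each $H_j$ is generated by the image of an irreducible variety, and this image contains $1$. Hence $H_j$ is closed and connected~\cite[Proposition~2.2]{Borel}. Since $S\subseteq H_1s_0$, we have
\begin{equation}\label{Hj}
H_j=\langle s_0^iH_1s_0^{-i}:0\le i<j\rangle .
\end{equation}
For $j\ge1$, the inclusion $S\subseteq H_j$ is equivalent to $s_0\in H_j$.

\begin{proof}[Proof of Theorem~\ref{cayley}]
We begin with the upper bounds. They use only finitely many subgroups, and finitely many algebraic relations between these, $S$ and $s_0$. We take $R'$ large enough that all of these are defined over $R'$ and remain valid under every homomorphism $R'\to\FF_q$. We do the same for the condition $1\notin S$.

In case (iii), let $H$ be the largest of the groups $H_j$. By~\eqref{Hj} and comparison of dimensions, $s_0$ normalizes $H$. Moreover, $S\subseteq Hs_0$ and $s_0\notin H$. Right multiplication by $s_0$ therefore permutes $\GG(\FF_q)/H(\FF_q)$ without fixed points. A proper $3$-coloring of its cycles pulls back to a proper coloring of the Cayley graph.

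In case (ii), put $u_j(x)=xs_0^{j-\ell}H_\ell(\FF_q)$ for $0\le j\le\ell$. If $y=xs$ with $s\in S(\FF_q)$, then~\eqref{Hj} gives $u_j(y)=u_{j+1}(x)$ for $j<\ell$. Also $u_0(x)\ne u_1(x)=u_0(y)$, since $s_0\notin H_\ell$. Lemma~\ref{shift} gives $\chi\ll\log^{(\ell)}q$.

For the lower bounds, suppose that $S\subseteq H:=H_{\ell+1}$, where $\ell\ge0$. Write $k$ as an increasing union of finitely generated rings $R_i\supseteq R$. If the assertion fails, there are homomorphisms $R_i\to\FF_{q_i}$ for which the lower bound fails with constant $1/i$. Then $q_i\to\infty$, and these homomorphisms embed $k$ in the ultraproduct $F$.

Let $(x,s)$ be a generic point of $H\times S$ over $k$. Put $\Omega=\ov{k(x,s)}$ and $A=\ov{k(x)}$. The point $xs$ is generic in $H$, so there is a $k$-embedding $\sigma\colon A\to\Omega$ with $\sigma x=xs$. We will show that $D_{\ell+1}=k$. Proposition~\ref{lower}, with $d=\dim H$, then gives a contradiction.

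For $j\le\ell+1$, let $\Phi_j\subseteq k(x)=k(H)$ be the field of functions invariant under right translation by $H_j$. It is algebraically closed in $k(x)$, because $H_j$ is connected. We prove by induction that $D_j\subseteq\ov\Phi_j$, the case $j=0$ being trivial. An element $e\in D_{j+1}$ is algebraic over both $k(x)$ and $\sigma\Phi_j$. Both fields are algebraically closed in $k(x,s)=k(xs,s)$. So the coefficients of the minimal polynomial of $e$ over $k(x,s)$ lie in their intersection.

Each coefficient thus has the form $f(x)=f'(xs)$, where $f'$ is $H_j$-invariant. For $s_1,s_2$ in a dense open subset of $S$ and $h\in H_j$, we get
\[
f(xs_1hs_2^{-1})=f'(xs_1h)=f'(xs_1)=f(x).
\]
The stabilizer of $f$ is a closed subgroup. It therefore contains $SH_jS^{-1}$, and hence $H_{j+1}$. This shows that $e\in\ov\Phi_{j+1}$. Since $\Phi_{\ell+1}=k$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{closure}]
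A homomorphism as in the statement maps the graph to a cycle or a single edge, so $\chi\le3$. Conversely, let $R$ be a finite field over which $S$ is defined. If $\chi$ is finite, we must be in case (iii) of Theorem~\ref{cayley}. With $H$ as in the proof of that case, $\langle S\rangle\to\langle S\rangle/H$ is the required homomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{simple}]
As in~\cite{BMK}, we use quasirandomness~\cite{Gowers}, but we apply it to a convolution power. By hypothesis, each of $SS^{-1}$ and $S^{-1}S$ generates $\GG(k)$. Let $Y_j$ be the closure of the alternating product $SS^{-1}S\cdots$ with $j$ factors. If $\dim Y_{j+1}=\dim Y_j$, then by irreducibility $Y_j$ is right-invariant under $SS^{-1}$ or $S^{-1}S$, so $Y_j=\GG$. Hence the alternating product map in $m+1$ variables is dominant.

Let $\mu$ be the uniform measure on $S(\FF_q)$, and let $\nu$ be the law of the alternating product of $m+1$ independent samples from $\mu$. In large characteristic, the fiber count behind~\eqref{LW1} gives $\nu=\nu_1+\nu_2$. Here $\nu_1\ll|\GG(\FF_q)|^{-1}$ pointwise, and $\nu_2$ has mass $O(1/q)$. Every non-trivial irreducible unitary representation $\rho$ of $\GG(\FF_q)$ has dimension $\gg q$~\cite{LS}. By the singular value decomposition and Parseval's identity,
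\[
\|\rho(\mu)\|^{m+1}=\|\rho(\nu)\|\ll(\dim\rho)^{-1/2}+q^{-1}\ll q^{-1/2}.
\]
So convolution by $\mu$ has norm $\lambda\ll q^{-1/(2m+2)}$ on functions of mean zero. An independent set $I$ of density $\alpha$ satisfies $0=\EE\,[1_I\cdot(1_I*\mu)]\ge\alpha^2-\lambda\alpha$. Thus $\alpha\le\lambda$, and $\chi\ge1/\lambda$.
\end{proof}

\section{Non-singular graphs}\label{sec-nonsing}

Fix a non-trivial additive character $\psi$ of $\FF_q$. For a function $f$ on $\mathrm M_n(\FF_q)$, put
\[
\widehat f(\xi)=\sum_xf(x)\psi(\tr\xi x),\qquad\|f\|^2=\sum_x|f(x)|^2 .
\]
We will use Delsarte's polynomial method for the rank metric~\cite{Delsarte}. Combined with Parseval's identity, it suffices for $\GL_n$. The following lemma recovers the factor $q$ that would otherwise be lost for $\SL_n$.

\begin{lemma}\label{restriction}
If $f$ is supported on $\SL_n(\FF_q)$, then
\[
\sum_{\det\xi=0}|\widehat f(\xi)|^2\le\frac{n}{q-1}\,q^{n^2}\|f\|^2 .
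\]
\end{lemma}

\begin{proof}
Let $\Gamma=\GL_n(\FF_q)$ act on $L^2(\Gamma)$ by left translation, and let $f=\sum_\rho f_\rho$ be the isotypic decomposition. For $v\ne0$, let $\Gamma_v$ be the group of all $g\in\Gamma$ such that the image of $g-1$ lies in $\FF_qv$. These groups are conjugate to each other. Let $\mathcal R$ be the set of irreducible representations with a non-zero $\Gamma_v$-fixed vector.

If $\xi v=0$, then $x\mapsto\psi(\tr\xi x)$ is left $\Gamma_v$-invariant. So for singular $\xi$, the value $\widehat f(\xi)$ does not change when $f$ is replaced by $\sum_{\rho\in\mathcal R}f_\rho$. By Parseval's identity on $\mathrm M_n(\FF_q)$, the sum in the lemma is at most $q^{n^2}\sum_{\rho\in\mathcal R}\|f_\rho\|^2$.

For a character $\theta$ of $\FF_q^*$, multiplication by $\theta\circ\det$ is unitary and fixes $f$. Hence $\|f_\rho\|$ is unchanged when $\rho$ is twisted by $\theta\circ\det$. It follows that
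\[
(q-1)\sum_{\rho\in\mathcal R}\|f_\rho\|^2=\sum_\rho\|f_\rho\|^2\cdot\#\{\theta:\rho\otimes(\theta\circ\det)^{-1}\in\mathcal R\}.
\]
Now $\Gamma_{e_1}$ is generated by $\GL_1$ and the unipotent radical of the standard parabolic subgroup with Levi factor $\GL_1\times\GL_{n-1}$. If $\theta$ is counted above, then Frobenius reciprocity shows that $\rho$ occurs in the parabolic induction of $\theta\boxtimes\rho'$ for some $\rho'$. So $\theta$ belongs to the cuspidal support of $\rho$. This support is unique up to order~\cite[Chapter~6]{DM} and has at most $n$ members, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonsing}]
Let $f$ be the indicator function of an independent set $I$ of $\G_n^r(\FF_q)$. Since $q$ is odd, $\rk(x+y)\ge r$ for all $x,y\in I$, including $x=y$.

For a subspace $U\subseteq\FF_q^n$, the sum of $\psi(\tr\xi z)$ over all $\xi$ with $\xi U=0$ vanishes unless the image of $z$ lies in $U$. Hence $\sum_{\xi U=0}\widehat f(\xi)^2=0$ whenever $\dim U<r$. Let $U$ be the span of $j<r$ independent uniformly random vectors. The probability that $\xi U=0$ is $q^{-j\rk\xi}$. Averaging, we find that
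\begin{equation}\label{LP}
\sum_\xi P(q^{-\rk\xi})\,\widehat f(\xi)^2=0
\end{equation}
for every polynomial $P$ of degree less than $r$. We choose
\[
Q(t)=\prod_{j=1}^{r-1}(t-q^{-j}),\qquad P(t)=Q(t)-Q(q^{-n}).
\]
Put $\kappa=q^{-r(r-1)/2}\le1/3$. Then $Q(1)\ge1/2$, and $|Q(q^{-i})|\le\kappa$ for all $i\ge1$. So $P(1)\ge1/6$, $P(q^{-n})=0$, and $|P(q^{-i})|\le2\kappa$ for $i\ge1$. Separating the term $\xi=0$ in~\eqref{LP} and using Lemma~\ref{restriction}, we get
\[
|I|^2\le12\kappa\sum_{\det\xi=0}|\widehat f(\xi)|^2\le\frac{12n\kappa\,q^{n^2}}{q-1}\,|I| .
\]
Since $|\SL_n(\FF_q)|\ge q^{n^2}/(2(q-1))$, the set $I$ has density at most $24n\kappa$. This proves the first inequality. The second holds because $\G_n^r(\FF_q)$ is a subgraph of $\ov\G{}_n^r(\FF_q)$.

For the upper bound, we adapt the coloring by cosets of a Borel subgroup used for $n=2$ in~\cite{BMK}. Choose $\lambda\colon\FF_q^*\to\{\pm1\}$ with $\lambda(-t)=-\lambda(t)$. Let $B\subseteq\GL_r(\FF_q)$ be the upper triangular group, and fix representatives of its left cosets. For each $x\in\GL_n(\FF_q)$, choose an invertible $r\times r$ submatrix within the first $r$ rows. Write it as $gb$, with $g$ a representative and $b\in B$. Color $x$ by the chosen set of columns, by $g$, and by the signs $\lambda(b_{11}),\dots,\lambda(b_{rr})$.

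If $x$ and $x'$ have the same color, then $x+x'$ has the submatrix $g(b+b')$. This is invertible because $b_{ii}+b_{ii}'\ne0$ for all $i$, so $\rk(x+x')\ge r$. The number of colors is at most
\[
\binom nr2^r\prod_{i=1}^r\frac{q^i-1}{q-1}\le\binom nr3^rq^{r(r-1)/2}\le4^nq^{r(r-1)/2}.\qedhere
\]
\end{proof}

\end{document}
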